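\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Hk}{\mathscr H}
\newcommand{\Av}{\mathsf A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sat}{\operatorname{Sat}}
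\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\GLs}{{\scriptscriptstyle\mathrm{GL}}}
\newcommand{\SOs}{{\scriptscriptstyle\mathrm{SO}}}
\newcommand{\tp}[1]{{}^{t}#1}

\title[The Friedberg--Jacquet fundamental lemmas]{An elementary proof of the fundamental lemmas\\ for the Friedberg--Jacquet comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mao and Wan recently proved the fundamental lemma for the Friedberg--Jacquet relative trace formula, in every rank and for every spherical Hecke function. We give a short elementary proof of their theorem. On each side we encode the orbital integrals in a sequence of Schwartz functions on the space of $n\times n$ matrices. The two sequences begin with the same term and obey the same functional equation, and an uncertainty principle forces their Kloosterman integrals to agree. The proof needs no regularization, no Plancherel theory and no theory of gamma factors.
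\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to reprove the main theorem of Mao and Wan \cite{MW} using only Fourier analysis of Schwartz functions. The point is that the orbital integrals are determined by a functional equation together with an obvious support condition. On each side the functional equation comes from a single element of the maximal compact subgroup.

\subsection{The Friedberg--Jacquet comparison and its fundamental lemma}

The Friedberg--Jacquet comparison relates two trace formulas: one on $\GL_{2n}$, built from a Shalika period and a Whittaker period, and the Kuznetsov formula of $\SO_{2n+1}$. We are concerned with its unramified local part.

Let $F$ be a finite extension of $\mathbb Q_p$, $p\neq2$. Write $(S,\xi)$ for the Shalika datum of $\GL_{2n}(F)$, and $(N_{2n},\xi_{\GLs})$, $(N_{\SOs},\xi_{\SOs})$ for the Whittaker data of the two groups. The regular orbits have representatives $r_{\GLs}(a)$ and $r_{\SOs}(a)$ indexed by $a\in T=(F^\times)^n$, and the orbital integrals are
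\begin{equation}\label{eq:orb}
\begin{aligned}
\Orb_{\GLs}(f)(a)&=\int_{N_{2n}}\int_S f\bigl(s\,r_{\GLs}(a)\,u\bigr)\,\xi(s)^{-1}\xi_{\GLs}(u)^{-1}\,ds\,du,\\
\Orb_{\SOs}(f)(a)&=\int_{N_{\SOs}}\int_{N_{\SOs}} f\bigl(u'\,r_{\SOs}(a)\,u\bigr)\,\xi_{\SOs}(u'u)^{-1}\,du'\,du .
\end{aligned}
\end{equation}
All normalizations are those of \cite{MW} and are recalled in Section~\ref{sec:notation}. The inclusion $\Sp_{2n}(\C)\subset\GL_{2n}(\C)$ gives a homomorphism $b:\Hk_{\GLs}\to\Hk_{\SOs}$ of spherical Hecke algebras. The fundamental lemma asserts that $b$ preserves orbital integrals.

\subsection{History and motivation}

For $n=2$ the fundamental lemma is due to Friedberg and Jacquet \cite{FJ} for the unit element, and to Mao and Rallis \cite{MR} for the Hecke algebra. The general case was proved in \cite{MW}, and we know of no other proof.

Mao and Wan construct a family of unitary operators on each side, by the Godement--Jacquet and Langlands--Shahidi methods, and show that both families induce the same Hankel transforms on orbital integrals. The kernels are not integrable, so this takes a good deal of analysis. They then compare the two sides spectrally, using the Shalika and Whittaker Plancherel theorems, local functoriality and the formula for the spherical Shalika function.

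Our argument is closer to Jacquet's proof of the Kloosterman identities over a quadratic extension \cite{Jac03,Jac04}. There an orbital integral is identified from its support and the support of its Fourier transform.

\subsection{Main result}

\begin{theoremA}[Mao--Wan]
Let $n\ge1$. Then
\[
\Orb_{\GLs}(h)(a)=\Orb_{\SOs}\bigl(b(h)\bigr)(a)\qquad\text{for all }h\in\Hk_{\GLs},\ a\in T .
\]
\end{theoremA}

Apart from the Satake isomorphism, our proof quotes two classical formulas, those of Tamagawa and of Casselman--Shalika; both are stated in \S\ref{ss:hecke}. No result of \cite{MW} is used. We do not treat the other results of that paper, namely the compatibility of the unitary operators on $L^2$ and the identity of Bessel functionals.

\subsection{The strategy and new ideas}

The proof has three steps.

\smallskip\noindent\emph{(a) A functional equation.} On each side we attach to a Hecke function $h$ a sequence $\Phi_{h,j}$ ($j\in\Z$) of Schwartz functions on $\Mat_n(F)$. The Kloosterman integrals of their Fourier transforms are the orbital integrals of the functions $L_k*h$, where the $L_k$ are the coefficients of the standard $L$-factor. The Kloosterman integrals of the $\Phi_{h,j}$ themselves satisfy
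\[
\Kl\Phi_{h,j}(c)=\psi\bigl((-1)^n/c_n\bigr)\,\Kl\Phi_{h,\,2v(\det c)-j}(-c)
\]
on both sides (Theorem~\ref{thm:FE}).

\smallskip\noindent\emph{(b) The unit element.} Take $h=1$, and let $D_j$ be the difference of the $j$-th terms of the two sequences. One sees directly that $D_j=0$ for $j\le0$, and we prove $\Kl D_j=0$ by induction on $j$. For $n=1$ the argument is as follows. The functional equation and the inductive hypothesis show that $D_j$ is supported in $\varpi^j\cO$. Its Fourier transform is supported in $\varpi^{-j}\cO$, because $L_k=0$ for $k<0$. So $D_j$ is constant on $\varpi^j\cO$. But $D_j(c)=\psi(-1/c)D_j(-c)$ for $c\in\varpi^j\cO^\times$, so the constant is zero. In higher rank the same argument works, with Proposition~\ref{prop:uncertainty} in place of the usual uncertainty principle.

\smallskip\noindent\emph{(c) The Hecke algebra.} The functional equation also shows that the space of $h$ satisfying Theorem~A is stable under multiplication by a set of generators of $\Hk_{\GLs}$. By (b) this space contains the unit.

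\smallskip
Each step owes something to earlier work. The Hankel transform of \cite{MW} factors into two Kloosterman transforms with the phase $\psi((-1)^n/c_n)$ between them. Step (a) was found by stopping at the middle of this factorization, where everything is compactly supported. On the linear side the construction is the unfolding between Shalika and linear periods \cite{FJ93}, \cite[\S9.5]{SV}. On the orthogonal side it is the analogous relation between Whittaker and split Bessel periods, written with the frames familiar from the theta correspondence \cite{Fur}. Lemma~\ref{lem:Jacquet} is Jacquet's inversion formula \cite{Jac03}, and Proposition~\ref{prop:uncertainty} is a variant of his support argument \cite{Jac04}. Step (c) follows the argument with multipliers which Mao and Wan used for Offen's transfer theorem \cite{MW2}. What is new is the direct construction in (a), above all on the orthogonal side, and the induction in (b), which replaces the spectral comparison.

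\subsection{Structure of the paper}

Section~\ref{sec:notation} contains the notation and the quoted formulas. Step (a) occupies Section~\ref{sec:FE}, and steps (b) and (c) occupy Section~\ref{sec:FL}. Appendix~\ref{app:Jacquet} proves Jacquet's formula in our conventions.

\section{Notation and basic facts}\label{sec:notation}

\subsection{Fields, matrices and measures}

Let $\cO$, $\varpi$, $q$ and $v$ be the ring of integers, a uniformizer, the size of the residue field and the valuation of $F$. Let $\psi$ be an additive character of conductor $\cO$. Since $q>2$, every element of $\cO$ is a difference of two units. Hence, for $x\in F$,
\begin{equation}\label{eq:units}
\text{if $\psi(xu)$ is independent of $u\in\cO^\times$, then $x\in\cO$.}
\end{equation}
On every group and vector space, the Haar measure gives volume one to the integral points.

Put $M_n=\Mat_n(F)$, $G_n=\GL_n(F)$ and $K_n=\GL_n(\cO)$. We identify $T$ with the diagonal torus of $G_n$. Let $N_n$ be the upper unitriangular subgroup, with the character $\theta(u)=\psi(\sum_iu_{i,i+1})$, and let $w_n$ be the antidiagonal permutation matrix. For $x\in G_n$ write $\nu(x)=v(\det x)$. Put
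\[
\varphi_0=\one_{\Mat_n(\cO)},\qquad \Sigma_k=\{x\in G_n\cap\Mat_n(\cO):\ \nu(x)=k\}.
\]
The Schwartz space of $M_n$ is denoted by $\cS(M_n)$, and $\widehat\varphi(X)=\int_{M_n}\varphi(W)\psi(\tr WX)\,dW$.

\subsection{The two groups}\label{ss:groups}

\noindent\emph{The general linear side.} Let $G_{\GLs}=\GL_{2n}(F)$ and $\epsilon=(-1)^{n+1}$. For $X,Z\in M_n$ and $x\in G_n$ put
\[
\bar n(X)=\begin{pmatrix}I&0\\X&I\end{pmatrix},\qquad n(Z)=\begin{pmatrix}I&Z\\0&I\end{pmatrix},\qquad s(x,X)=\diag(x,x)\,\bar n(X).
\]
The elements $s(x,X)$ form the group $S$, with measure $dx\,dX$. The remaining data are
\[
\xi(s(x,X))=\psi(\epsilon\tr X),\qquad \xi_{\GLs}(u)=\psi\Bigl(\sum_{i<2n}u_{i,i+1}\Bigr),\qquad r_{\GLs}(a)=\diag(w_na,I).
\]

\noindent\emph{The orthogonal side.} Let $V$ have the ordered basis $e_1,\dots,e_n,e_0,f_n,\dots,f_1$ and the form
\[
Q\Bigl(\sum_{i=1}^n(x_ie_i+y_if_i)+ze_0\Bigr)=\sum_{i=1}^nx_iy_i+z^2 .
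\]
Let $G_{\SOs}=\SO(Q)(F)$, with upper unipotent subgroup $N_{\SOs}$. For $x\in G_n$, let $m(x)$ fix $e_0$, act by $x$ on $E=\langle e_1,\dots,e_n\rangle=F^n$, and act by $\tp{x}^{-1}$ in the basis $f_1,\dots,f_n$. Let $w_0$ exchange $e_i$ and $f_i$ for $1\le i\le n$ and send $e_0$ to $(-1)^ne_0$. Thus $w_0m(x)w_0=m(\tp{x}^{-1})$. Put
\[
\xi_{\SOs}(u)=\psi\Bigl(\sum_{i<n}u_{i,i+1}-\tfrac12u_{n,n+1}\Bigr),\qquad r_{\SOs}(a)=w_0\,m(a).
\]
Let $P=m(G_n)U$ be the stabilizer of $E$, with unipotent radical $U$. For $u\in U$ define $y(u)\in E$ by $ue_0=e_0+y(u)$. Then $N_{\SOs}=m(N_n)U$, and
\begin{equation}\label{eq:xiSO}
\xi_{\SOs}\bigl(m(u_1)u\bigr)=\theta(u_1)\,\psi\bigl(-\tfrac12y(u)_n\bigr)\qquad(u_1\in N_n,\ u\in U).
\end{equation}
The map $y$ sends $U(\cO)$ onto $\cO^n$. Conjugation by $m(x)$ multiplies $y(u)$ by $x$ and the measure of $U$ by $|\det x|^n$.

\smallskip\noindent\emph{Left averages.} For $\bullet\in\{\GL,\SO\}$ let $K_\bullet$ be the group of integral points of $G_\bullet$. For $f\in C_c^\infty(G_\bullet)$ put
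\[
\Av_{\GLs}f(g)=\int_Sf(sg)\,\xi(s)^{-1}ds,\qquad \Av_{\SOs}f(g)=\int_{N_{\SOs}}f(ug)\,\xi_{\SOs}(u)^{-1}du .
\]
Then $\Av_\bullet(f*h)=(\Av_\bullet f)*h$, and $\Orb_\bullet(f)$ depends only on $\Av_\bullet f$. The integrands in \eqref{eq:orb} have compact support: the stabilizers of the $r_\bullet(a)$ are trivial, and unipotent orbits in the quasi-affine varieties $S\backslash G_{\GLs}$ and $N_{\SOs}\backslash G_{\SOs}$ are closed.

\subsection{Hecke algebras and two classical formulas}\label{ss:hecke}

Let $\Hk_\bullet$ be the convolution algebra of compactly supported bi-$K_\bullet$-invariant functions, with unit $1=\one_{K_\bullet}$. The Satake transform identifies $\Hk_{\GLs}$ with the symmetric Laurent polynomials in $\alpha_1,\dots,\alpha_{2n}$, and $\Hk_{\SOs}$ with the algebra spanned by the characters of $\Sp_{2n}(\C)$. The map $b$ is the substitution $\alpha=(z_1,\dots,z_n,z_n^{-1},\dots,z_1^{-1})$. The involution $h^\vee(g)=h(g^{-1})$ of $\Hk_{\GLs}$ inverts the $\alpha_i$, so $b(h^\vee)=b(h)$.

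Let $E_i\in\Hk_{\GLs}$ correspond to the $i$-th elementary symmetric polynomial. Then $E_{2n}=\one_{\varpi K_{\GLs}}$ and $\Hk_{\GLs}=\C[E_1,\dots,E_{2n},E_{2n}^{-1}]$. For $k\in\Z$ put
\[
L_k=L_k^{\GLs}=q^{-nk}\,\one_{\{g\in\Mat_{2n}(\cO):\ v(\det g)=k\}},\qquad L_k^{\SOs}=b(L_k).
\]
Thus $L_0=1$, and $L_k=0$ for $k<0$. Tamagawa's formula (\cite{Tam}; see also \cite[Chapter~V]{Mac}) says that
\begin{equation}\label{eq:Tamagawa}
L(Y):=\sum_kL_kY^k\quad\text{is the inverse of}\quad E(Y):=\sum_{i=0}^{2n}(-q^{-1/2}Y)^iE_i .
\end{equation}

For dominant $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, let $\chi_\lambda$ be the irreducible character of $\Sp_{2n}(\C)$ of highest weight $\lambda$, and put $\langle\rho,\lambda\rangle=\sum_i(n-i+\frac12)\lambda_i$. The Casselman--Shalika formula \cite[Theorem~5.4]{CS} says that the normalized spherical Whittaker function of $G_{\SOs}$ with parameter $z$ has the value $q^{-\langle\rho,\lambda\rangle}\chi_\lambda(z)$ at $m(\varpi^\lambda)$. Like every right $K_{\SOs}$-invariant Whittaker function, it vanishes at $m(\varpi^\lambda)$ when $\lambda\in\Z^n$ is not dominant. Integrating $h\in\Hk_{\SOs}$ against this function (for the character $\xi_{\SOs}^{-1}$) gives
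\[
\Sat(h)=\sum_{\lambda\text{ dominant}}q^{\langle\rho,\lambda\rangle}\,\Av_{\SOs}h\bigl(m(\varpi^\lambda)\bigr)\,\chi_\lambda .
\]
The symmetric powers of the standard representation of $\Sp_{2n}(\C)$ are irreducible. So \eqref{eq:Tamagawa} gives $\Sat(L_k^{\SOs})=q^{-k/2}\chi_{(k,0,\dots,0)}$ for $k\ge0$, and therefore
\begin{equation}\label{eq:CS}
\Av_{\SOs}L_k^{\SOs}\bigl(m(\varpi^\lambda)\bigr)=\begin{cases}q^{-nk}&\text{if }\lambda=(k,0,\dots,0),\\0&\text{for all other }\lambda\in\Z^n.\end{cases}
\end{equation}

\subsection{Kloosterman integrals}\label{ss:Kl}

For a function $f$ on $G_n$ and $a\in T$ put
\[
\Kl f(a)=\int_{N_n\times N_n}f\bigl(\tp{u_1}\,a\,u_2^{-1}\bigr)\,\theta(u_1u_2)^{-1}\,du_1\,du_2 .
\]
We apply this to $\varphi\in\cS(M_n)$ and to the function
\begin{equation}\label{eq:sharp}
\varphi^\sharp(R)=\int_{M_n}\varphi(RW)\,\psi(\tr W)\,dW=|\det R|^{-n}\,\widehat\varphi(R^{-1})\qquad(R\in G_n),
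\end{equation}
and we write $\Kl^\sharp\varphi=\Kl(\varphi^\sharp)$.

The matrices $W=\tp{u_1}\,a\,u_2^{-1}$ are exactly those whose leading principal minors are the products $a_1\cdots a_i$. They satisfy
\begin{equation}\label{eq:invariants}
\nu(W)=\nu(a),\qquad (W^{-1})_{nn}=1/a_n .
\end{equation}
For $a'\in(F^\times)^{n-1}$, Gauss elimination shows that $(u_1,z,u_2)\mapsto\tp{u_1}\diag(a',z)u_2^{-1}$ is a closed embedding of $N_n\times F\times N_n$ in $M_n$. So $\Kl\varphi(a)$ is an integral over a compact set, and $z\mapsto\Kl\varphi(a',z)$ extends to a Schwartz function on $F$. Using the lower right minors of $R^{-1}$, one sees that $\Kl^\sharp\varphi(a)$ is also an integral over a compact set.

\begin{lemma}[Jacquet \cite{Jac03}]\label{lem:Jacquet}
Let $n\ge2$, $\varphi\in\cS(M_n)$ and $t\in F^\times$. There is $\varphi_t\in\cS(M_{n-1})$ such that, for all $a'=(a_1,\dots,a_{n-1})\in(F^\times)^{n-1}$,
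\begin{align}
\Kl^\sharp\varphi_t(a')&=|\det a'|\,\Kl^\sharp\varphi(a',t),\label{eq:J1}\\
\Kl\varphi_t(a')&=|t|^{-1}|\det a'|\;\psi(t/a_{n-1})\int_F\Kl\varphi(a',z)\,\psi(z/t)\,dz.\label{eq:J2}
\end{align}
\end{lemma}

A proof is included in Appendix~\ref{app:Jacquet}.

\begin{corollary}\label{cor:vanish}
For $\varphi\in\cS(M_n)$, one has $\Kl\varphi=0$ on $T$ if and only if $\Kl^\sharp\varphi=0$ on $T$.
\end{corollary}

\begin{proof}
For $n=1$ this is Fourier inversion. Let $n\ge2$. By \eqref{eq:J1}, $\Kl^\sharp\varphi$ vanishes if and only if every $\Kl^\sharp\varphi_t$ does. By \eqref{eq:J2} and Fourier inversion on $F$, $\Kl\varphi$ vanishes if and only if every $\Kl\varphi_t$ does. Now use induction.
\end{proof}

\section{The functional equation}\label{sec:FE}

\subsection{The main result}

The following theorem contains nearly all that we need to know about the two groups.

\begin{theorem}\label{thm:FE}
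Let $\bullet\in\{\GL,\SO\}$. For $h\in\Hk_\bullet$ and $j\in\Z$ there is $\Phi^\bullet_{h,j}\in\cS(M_n)$, depending linearly on $h$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $a\in T$,
\[
\Kl^\sharp\Phi^\bullet_{h,j}(a)=\Orb_\bullet\bigl(L^\bullet_{j-\nu(a)}*h\bigr)(a).
\]
\item For $c\in T$,
\[
\Kl\Phi^\bullet_{h,j}(c)=\psi\bigl((-1)^n/c_n\bigr)\,\Kl\Phi^\bullet_{h,\,2\nu(c)-j}(-c).
\]
\item $\Phi^\bullet_{1,j}=0$ for $j<0$, and $\Phi^\bullet_{1,0}=\varphi_0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Idea of the construction.} We average $h$ on the left over a subgroup which has a valuation with values in $\Z$, and $j$ records this valuation. The subgroup is $G_n\times G_n$ on the linear side, and the stabilizer of a frame on the orthogonal side. It is normalized by an element $\sigma\in K_\bullet$ which changes the sign of the valuation. Since $h$ is left invariant under $\sigma$, we obtain (ii).

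We treat the two sides in turn, dropping the index $\bullet$ where no confusion can arise.

\subsection{The general linear side}\label{ss:GL}

For $h\in\Hk_{\GLs}$ put
\[
\Lambda_j(g)=\int_{\substack{x,y\in G_n\\ \nu(x)-\nu(y)=j}}h\bigl(\diag(x,y)\,g\bigr)\,dx\,dy .
\]
With $\sigma=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)\in K$, we have
\begin{equation}\label{eq:GLequiv}
\Lambda_j\bigl(\diag(x,y)g\bigr)=\Lambda_{j+\nu(x)-\nu(y)}(g),\qquad \Lambda_j(g)=\Lambda_{-j}(\sigma g).
\end{equation}
For $W\in M_n$ write $W^*=w_n\,\tp{W}$, and define
\[
\Phi_{h,j}(W)=\int_{M_n}\Lambda_j\bigl(\bar n(-\epsilon W^*)\,n(Z)\bigr)\,\psi(-Z_{n1})\,dZ .
\]

\subsubsection{Support and initial terms}

Suppose that $\nu(x)-\nu(y)=j$ and that
\begin{equation}\label{eq:GLmatrix}
\diag(x,y)\,\bar n(X)\,n(Z)=\begin{pmatrix}x&xZ\\yX&y+yXZ\end{pmatrix}
\end{equation}
lies in a fixed compact subset of $G_{\GLs}$. Then $\nu(x)+\nu(y)$ is bounded, and hence so are $\nu(x)$ and $\nu(y)$. The four blocks now confine $x$, $Z$, $yX$ and $y$, in this order, to compact subsets of $G_n$, $M_n$, $M_n$ and $G_n$. So $X$ is bounded too, and $\Phi_{h,j}\in\cS(M_n)$.

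If \eqref{eq:GLmatrix} lies in $K$, then $x$ is integral and $j=2\nu(x)\ge0$. For $j=0$, reading the blocks in the same order shows that \eqref{eq:GLmatrix} lies in $K$ exactly when $x,y\in K_n$ and $X,Z$ are integral. This proves (iii).

\subsubsection{The Fourier transform}

\begin{lemma}\label{lem:GLunfold}
For every $k\in\Z$,
\begin{equation}\label{eq:GLunfold}
\int_{M_n}\Lambda_k\bigl(\bar n(X)g\bigr)\,\psi(-\epsilon\tr X)\,dX=\Av_{\GLs}(L_k*h)(g).
\end{equation}
Moreover $\Av_{\GLs}L_k^\vee=\Av_{\GLs}L_k$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:GLunfold} commute with right convolution, so we may take $h=1$. The left side, $\Av L_k$ and $\Av L_k^\vee$ are then left $(S,\xi)$-equivariant and right $K$-invariant. By the Iwasawa decomposition it suffices to evaluate them at $g=\diag(R,I)$ with $R\in G_n$. We claim that each has the value $q^{-nk}\one_{\Sigma_k}(R^{-1})$. The relevant matrices are
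\[
\begin{gathered}
\diag(x,y)\bar n(X)g=\begin{pmatrix}xR&0\\yXR&y\end{pmatrix},\\
s(x,X)g=\begin{pmatrix}xR&0\\xXR&x\end{pmatrix},\qquad
\bigl(s(x,X)g\bigr)^{-1}=\begin{pmatrix}(xR)^{-1}&0\\-Xx^{-1}&x^{-1}\end{pmatrix}.
\end{gathered}
\]
The first lies in $K$ exactly when $y\in K_n$, $x\in K_nR^{-1}$ and $X\in\Mat_n(\cO)R^{-1}$. This requires $k=\nu(R^{-1})$, and the integral over $X$ is then $q^{-nk}\varphi_0(R^{-1})$.

The second is integral exactly when $x$ and $xR$ are integral and $X\in x^{-1}\Mat_n(\cO)R^{-1}$. The integral over this lattice vanishes unless $(xR)^{-1}$ is integral. So only $x\in K_nR^{-1}$ contributes. The lattice then has volume one, and the remaining condition is $R^{-1}\in\Sigma_k$.

The third is integral exactly when $x^{-1}$ and $(xR)^{-1}$ are integral and $X\in\Mat_n(\cO)x$. The integral over this lattice vanishes unless $x$ is integral. So only $x\in K_n$ contributes, and again the remaining condition is $R^{-1}\in\Sigma_k$.
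\end{proof}

We now prove (i). In \eqref{eq:sharp} substitute $X=-\epsilon\,w_n\tp{W}w_n$, so that $\tr W=-\epsilon\tr X$ and
\[
\bar n\bigl(-\epsilon(RW)^*\bigr)=\bar n(XR^*)=\diag(R^*,I)^{-1}\,\bar n(X)\,\diag(R^*,I).
\]
With $k=j-\nu(R)$, \eqref{eq:GLequiv} and \eqref{eq:GLunfold} give
\[
\Phi_{h,j}^\sharp(R)=\int_{M_n}\Av(L_k*h)\bigl(\diag(R^*,I)\,n(Z)\bigr)\,\psi(-Z_{n1})\,dZ .
\]
Let $R=\tp{u_1}\,a\,u_2^{-1}$ and $u_3=w_n\tp{u_2}\,w_n\in N_n$. Then $R^*=u_3^{-1}w_na\,u_1$, so
\[
\diag(R^*,I)\,n(Z)=s(u_3,0)^{-1}\,r_{\GLs}(a)\,u,\qquad u=\diag(u_1,u_3)\,n(Z).
\]
As $(u_1,u_2,Z)$ varies, $u$ runs over $N_{2n}$, and $\xi_{\GLs}(u)=\theta(u_1u_2)\psi(Z_{n1})$. Integrating over $u_1$ and $u_2$ gives (i).

\subsubsection{The symmetry}

For invertible $X$ we have $\sigma\,\bar n(X)=\diag(X,-X^{-1})\,\bar n(-X)\,n(X^{-1})$. By \eqref{eq:GLequiv},
\[
\Lambda_j\bigl(\bar n(X)n(Z)\bigr)=\Lambda_{2\nu(X)-j}\bigl(\bar n(-X)\,n(Z+X^{-1})\bigr).
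\]
For $X=-\epsilon W^*$ one has $(X^{-1})_{n1}=(-1)^n(W^{-1})_{nn}$. Translating $Z$, we obtain
\begin{equation}\label{eq:pointwise}
\Phi_{h,j}(W)=\psi\bigl((-1)^n(W^{-1})_{nn}\bigr)\,\Phi_{h,\,2\nu(W)-j}(-W)\qquad(W\in G_n).
\end{equation}
By \eqref{eq:invariants} this implies (ii).

\subsection{The orthogonal side}\label{ss:SO}

Identify a matrix $W\in M_n$, with columns $W_1,\dots,W_n\in E$, with the $n$-tuple of vectors
\begin{equation}\label{eq:frame}
\bigl(W_1,\dots,W_{n-1},\ W_n-\tfrac12e_0\bigr).
\end{equation}
The action of $P$ on such tuples becomes an affine action on $M_n$:
\[
m(x)\cdot W=xW,\qquad u\cdot W=W-\tfrac12\,y(u)\,\tp{e_n}\qquad(x\in G_n,\ u\in U).
\]
Here $\tp{e_n}=(0,\dots,0,1)$. This action commutes with right multiplication by $N_n$.

For $p=m(x)u\in P$ put $\nu(p)=\nu(x)$, and let $dp=|\det x|^n\,dx\,du$ be the right Haar measure. For $h\in\Hk_{\SOs}$ define
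\[
\Lambda_j(W,g)=\int_{\substack{p\in P\\ \nu(p)=-j}}h(pg)\,\varphi_0(p\cdot W)\,dp,\qquad
\Phi_{h,j}(W)=\int_U\Lambda_j(W,w_0u)\,\xi_{\SOs}(u)^{-1}\,du .
\]
By right invariance of $dp$,
\begin{equation}\label{eq:SOequiv}
\Lambda_j(RW,g)=\Lambda_{j-\nu(R)}\bigl(W,\,m(R)^{-1}g\bigr)\qquad(R\in G_n).
\end{equation}

\subsubsection{Support and initial terms}\label{sss:SOsupport}

The map $(p,u)\mapsto pw_0u$ is a homeomorphism from $P\times U$ onto the set of elements of $G_{\SOs}$ whose lower left $n\times n$ block is invertible. For $p\in m(x)U$ this block is $w_n\tp{x}^{-1}$. So the part with $\nu(p)=-j$ is closed in $G_{\SOs}$, and $h(pw_0u)$ has compact support on it. The factor $\varphi_0(p\cdot W)$ then bounds $W$. Hence $\Phi_{h,j}\in\cS(M_n)$.

If $pw_0u\in K$, then $x^{-1}$ is integral, so $j\ge0$. For $j=0$, block Gauss elimination shows that $pw_0u\in K$ exactly when $p\in P(\cO)$ and $u\in U(\cO)$. Since $P(\cO)$ preserves $\varphi_0$, this proves (iii).

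\subsubsection{The Fourier transform}

Let $\tau_k$ be the characteristic function of $m(\Sigma_k)K$. Then
\[
(\tau_k*h)(g)=\int_{x^{-1}\in\Sigma_k}h\bigl(m(x)g\bigr)\,dx ;
\]
this is clear for $h=1$, and the general case follows by right convolution.

\begin{lemma}\label{lem:SOunfold}
$\Av_{\SOs}\tau_k=\Av_{\SOs}L_k^{\SOs}$ for every $k\in\Z$.
\end{lemma}

\begin{proof}
Both sides vanish for $k<0$. For $k\ge0$ it suffices to compare them at $m(\varpi^\lambda)$, $\lambda\in\Z^n$. An element $u\,m(x)$ of $P$ lies in $m(\Sigma_k)K$ exactly when $x\in\Sigma_k$ and $u\in m(x)U(\cO)m(x)^{-1}$. For such $x$, this subgroup of $U$ has volume $q^{-nk}$, and $\xi_{\SOs}$ is trivial on it. Hence
\[
\Av\tau_k\bigl(m(\varpi^\lambda)\bigr)=q^{-nk}\int_{N_n}\one_{\Sigma_k}(u_1\varpi^\lambda)\,\theta(u_1)^{-1}\,du_1 .
\]
The integrand vanishes unless all $\lambda_i\ge0$ and $\sum\lambda_i=k$. In that case the entries above the diagonal in column $i$ of $u_1$ run over $\varpi^{-\lambda_i}\cO$. So the integral is $1$ if $\lambda=(k,0,\dots,0)$ and $0$ otherwise, in agreement with \eqref{eq:CS}.
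\end{proof}

We now prove (i). For $p=m(x)u'$, translation in $W$ and \eqref{eq:xiSO} give
\[
\int_{M_n}\varphi_0(p\cdot W)\,\psi(\tr W)\,dW=|\det x|^{-n}\,\varphi_0(x^{-1})\,\xi_{\SOs}(u')^{-1}.
\]
Therefore
\[
\int_{M_n}\Lambda_k(W,g)\,\psi(\tr W)\,dW=\int_U(\tau_k*h)(u'g)\,\xi_{\SOs}(u')^{-1}\,du' .
\]
With $k=j-\nu(R)$, it follows from \eqref{eq:sharp} and \eqref{eq:SOequiv} that
\[
\Phi^\sharp_{h,j}(R)=\int_U\int_U(\tau_k*h)\bigl(u'\,m(R)^{-1}w_0\,u\bigr)\,\xi_{\SOs}(u'u)^{-1}\,du'\,du .
\]
For $R=\tp{u_1}\,a\,u_2^{-1}$ we have $m(R)^{-1}w_0=m(u_2)\,r_{\SOs}(a)\,m(u_1)$. Integrating over $u_1$ and $u_2$ gives $\Kl^\sharp\Phi_{h,j}(a)=\Orb_{\SOs}(\tau_k*h)(a)$. By Lemma~\ref{lem:SOunfold} this is (i).

\subsubsection{The symmetry}

We first replace $\Mat_n(\cO)$ by a single orbit of $P(\cO)$. Let $\varphi_1$ be the characteristic function of the set of integral matrices whose first $n-1$ columns are linearly independent modulo $\varpi$. This set is $P(\cO)\cdot I$: the group $K_n$ moves the first $n-1$ columns to $e_1,\dots,e_{n-1}$, and $U(\cO)$ translates the last column by an arbitrary vector of $\cO^n$. Define $\Lambda'_j$ and $\Phi'_{h,j}$ as above, with $\varphi_1$ in place of $\varphi_0$. The relation \eqref{eq:SOequiv} holds for $\Lambda'_j$ as well.

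\begin{lemma}\label{lem:primitive}
$\Kl\Phi'_{h,j}=\Kl\Phi_{h,j}$.
\end{lemma}

\begin{proof}
By \S\ref{sss:SOsupport}, both sides at $c\in T$ are integrals over a compact set of $(p,u,u_1,u_2)$. Integrate first over $u_2$. The matrix $W=p\cdot(\tp{u_1}\,c)$ has linearly independent first $n-1$ columns, and it suffices to show that for every such $W$
\[
\int_{N_n}\varphi_0(Wu_2^{-1})\,\theta(u_2)^{-1}\,du_2=\int_{N_n}\varphi_1(Wu_2^{-1})\,\theta(u_2)^{-1}\,du_2 .
\]
After multiplying $W$ by $K_n$ on the left and by $N_n$ on the right, we may assume that $W=\diag(t_1,\dots,t_n)$ with $t_1\cdots t_{n-1}\neq0$. Both sides vanish unless all $t_i\in\cO$. If $t_1,\dots,t_{n-1}$ are units, the integrands are equal. If $t_i\in\varpi\cO$ for some $i<n$, the right integrand is zero. The left integral is then zero too, because the $(i,i+1)$ entry of $u_2^{-1}$ runs over $t_i^{-1}\cO$.
\end{proof}

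Define $\bar u\in w_0U(\cO)w_0$ by
\[
\bar ue_n=e_n+e_0-f_n,\qquad \bar ue_0=e_0-2f_n,
\]
the other basis vectors being fixed. Put $\sigma=m(-I)\,\bar u\in K$.

\begin{lemma}\label{lem:SOswap}
$\Lambda'_j(I,g)=\Lambda'_{-j}(I,\sigma g)$.
\end{lemma}

\begin{proof}
The tuple \eqref{eq:frame} attached to $I$ is $(e_1,\dots,e_{n-1},\eta)$, where $\eta=e_n-\frac12e_0$ is anisotropic. Let $H\subset G_{\SOs}$ be the subgroup fixing these $n$ vectors. Since $\bar u\eta=e_n+\frac12e_0$, the element $\sigma$ multiplies each of them by $-1$. So $\sigma$ normalizes $H$.

Both $H$ and $\sigma$ act on the hyperbolic plane
\[
\langle e_1,\dots,e_{n-1},\eta\rangle^\perp\big/\langle e_1,\dots,e_{n-1}\rangle ,
\]
in which $e_n$ spans one of the two isotropic lines. They have determinant one on $V$, so on this plane $H$ acts with determinant $1$ and $\sigma$ with determinant $-1$. Thus an element $p\in H$ acts on the line of $e_n$ by a scalar $t$ and on the other isotropic line by $t^{-1}$, while $\sigma$ exchanges the two lines. It follows that $p\in P$, that $\nu(p)=v(t)$, and that $\nu(\sigma p\sigma^{-1})=-\nu(p)$.

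In particular $H$ is the stabilizer of $I$ in $P$, so $\varphi_1(p\cdot I)$ is the characteristic function of $P(\cO)H$. Each coset $P(\cO)p$ has volume one. Hence
\[
\Lambda'_j(I,g)=\sum_{\substack{p\in(H\cap K)\backslash H\\ \nu(p)=-j}}h(pg).
\]
Now $h(pg)=h(\sigma p\sigma^{-1}\cdot\sigma g)$, and conjugation by $\sigma$ is a bijection between the index sets for $j$ and $-j$.
\end{proof}

Let $W\in G_n$. Applying \eqref{eq:SOequiv} with $R=W$, then Lemma~\ref{lem:SOswap}, then \eqref{eq:SOequiv} with $R=-W$, we get
\[
\Lambda'_j(W,g)=\Lambda'_{2\nu(W)-j}\bigl(-W,\ m(W)\,\bar u\,m(W)^{-1}g\bigr).
\]
Write $m(W)\,\bar u\,m(W)^{-1}w_0=w_0u_W$ with $u_W\in U$. Evaluating on $e_0$ gives
\[
y(u_W)=-2(-1)^n\,\tp{W}^{-1}e_n,\qquad\text{so}\qquad\xi_{\SOs}(u_W)=\psi\bigl((-1)^n(W^{-1})_{nn}\bigr).
\]
Take $g=w_0u$ and translate $u$ by $u_W$ in the definition of $\Phi'_{h,j}$. We find that the functions $\Phi'_{h,j}$ satisfy \eqref{eq:pointwise}. By \eqref{eq:invariants} and Lemma~\ref{lem:primitive} this implies (ii), and the proof of Theorem~\ref{thm:FE} is complete. \qed

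\section{The fundamental lemmas}\label{sec:FL}

For $h\in\Hk_{\GLs}$ put
\[
\delta(h)=\Orb_{\GLs}(h)-\Orb_{\SOs}\bigl(b(h)\bigr),\qquad D_{h,j}=\Phi^{\GLs}_{h,j}-\Phi^{\SOs}_{b(h),j}.
\]
Theorem~A says that $\delta=0$. By Theorem~\ref{thm:FE},
\begin{align}
\Kl^\sharp D_{h,j}(a)&=\delta\bigl(L_{j-\nu(a)}*h\bigr)(a),\label{eq:D1}\\
\Kl D_{h,j}(c)&=\psi\bigl((-1)^n/c_n\bigr)\,\Kl D_{h,\,2\nu(c)-j}(-c),\label{eq:D2}\\
D_{1,j}&=0\qquad(j\le0).\label{eq:D3}
\end{align}

\subsection{An uncertainty principle}

Let $\varphi\in\cS(M_n)$ with $\Kl\varphi\neq0$. Among the points $c\in T$ with $\Kl\varphi(c)\ne0$, call \emph{leading} those for which $(v(c_1),\dots,v(c_n))$ is lexicographically smallest. Leading points exist, because the minors $c_1\cdots c_i$ are bounded on the support of $\Kl\varphi$.

\begin{proposition}\label{prop:uncertainty}
Let $c$ be a leading point for $\varphi$.
\begin{enumerate}[label=(\alph*)]
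\item There is $a\in T$ with $\Kl^\sharp\varphi(a)\neq0$ and $\nu(a)\ge\nu(c)$.
\item Suppose that $\Kl^\sharp\varphi(a)=0$ whenever $\nu(a)>\nu(c)$. Then $\Kl\varphi(c_1,\dots,c_{n-1},z)$ is independent of $z\in c_n\cO$, and $v(c_1)\le v(c_2)\le\dots\le v(c_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. Write $c=(c',c_n)$ and $f(z)=\Kl\varphi(c',z)$. This is a nonzero Schwartz function on $F$. It is supported in $c_n\cO$ because $c$ is leading, so $\widehat f$ is invariant under translation by $c_n^{-1}\cO$. We claim that, for $t\in F^\times$,
\begin{equation}\label{eq:claim}
\widehat f(1/t)\neq0\quad\Longrightarrow\quad\Kl^\sharp\varphi(a)\neq0\ \text{ for some $a$ with }\nu(a)\ge\nu(c')+v(t).
\end{equation}
For $n=1$ take $a=t$. For $n\ge2$, \eqref{eq:J2} shows that $\Kl\varphi_t(c')\ne0$, and that every point in the support of $\Kl\varphi_t$ extends to a point in the support of $\Kl\varphi$. So $c'$ is a leading point for $\varphi_t$. Part (a) for $\varphi_t$ and \eqref{eq:J1} now give \eqref{eq:claim}.

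(a) Every coset of $c_n^{-1}\cO$ contains an element $1/t$ with $v(t)\ge v(c_n)$. Apply \eqref{eq:claim} to a coset on which $\widehat f\neq0$.

(b) By the hypothesis and \eqref{eq:claim}, $\widehat f$ is supported in $c_n^{-1}\cO$. It is therefore a nonzero multiple of the characteristic function of $c_n^{-1}\cO$, and $f$ is constant on $c_n\cO$. This is the first assertion.

For the second, let $n\ge2$ and $t\in c_n\cO^\times$. Then $\widehat f(1/t)\ne0$, so $c'$ is a leading point for $\varphi_t$, and by \eqref{eq:J1} it satisfies the hypothesis of (b). By induction $v(c_1)\le\dots\le v(c_{n-1})$, and $\Kl\varphi_t$ has the same nonzero value at $c'$ and at $c''=(c_1,\dots,c_{n-2},-c_{n-1})$. Since $c$ is leading, $\Kl\varphi(c',\cdot)$ and $\Kl\varphi(c'',\cdot)$ are both supported in $c_n\cO$, where $\psi(z/t)=1$. So \eqref{eq:J2} gives
\[
\psi(t/c_{n-1})\int_F\Kl\varphi(c',z)\,dz=\psi(-t/c_{n-1})\int_F\Kl\varphi(c'',z)\,dz\ \neq0 .
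\]
Thus $\psi(2t/c_{n-1})$ is independent of $t\in c_n\cO^\times$. By \eqref{eq:units}, $v(c_{n-1})\le v(c_n)$.
\end{proof}

\subsection{The unit element}

\begin{proposition}\label{prop:unit}
$\Kl D_{1,j}=0$ for every $j\in\Z$. Consequently $\delta(1)=0$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:D3} there is a smallest $j$ with $\Kl D_{1,j}\neq0$, and $j>0$. Put $\varphi=D_{1,j}$. We have two support conditions:
\[
\Kl\varphi(c)=0\quad\text{if }\nu(c)<j,\qquad\qquad\Kl^\sharp\varphi(a)=0\quad\text{if }\nu(a)>j .
\]
The first follows from \eqref{eq:D2} and the minimality of $j$. The second follows from \eqref{eq:D1}, since $L_k=0$ for $k<0$.

Let $c=(c',c_n)$ be a leading point for $\varphi$. By Proposition~\ref{prop:uncertainty}(a) and the two conditions, $\nu(c)=j$. So part (b) applies, and $v(c_n)\ge j/n>0$. For $z\in c_n\cO^\times$, \eqref{eq:D2} reads
\[
\Kl\varphi(c',z)=\psi\bigl((-1)^n/z\bigr)\,\Kl\varphi(-c',-z).
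\]
In particular $-c$ is also a leading point. By Proposition~\ref{prop:uncertainty}(b) for $c$ and for $-c$, both Kloosterman integrals in this identity are nonzero and independent of $z$. So $\psi((-1)^n/z)$ is independent of $z\in c_n\cO^\times$. By \eqref{eq:units} this forces $v(c_n)\le0$, a contradiction.

By Corollary~\ref{cor:vanish}, all the $\Kl^\sharp D_{1,j}$ vanish. Taking $j=\nu(a)$ in \eqref{eq:D1} gives $\delta(1)(a)=0$.
\end{proof}

\subsection{Proof of Theorem~A}

Let $\cV=\ker\delta$, and let $\cA$ be the subalgebra of all $g\in\Hk_{\GLs}$ with $g*\cV\subset\cV$. Since $1\in\cV$, it suffices to show that $\cA=\Hk_{\GLs}$. We write convolution as multiplication.

\begin{lemma}\label{lem:multipliers}
The coefficients of the Laurent series $E(Y^{-1})L(Y)$ belong to $\cA$.
\end{lemma}

\begin{proof}
For a Laurent polynomial $\mathbf h=\sum_ih_iY^i$ over $\Hk_{\GLs}$ put
\[
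D_{\mathbf h,j}=\sum_iD_{h_i,\,j-i},\qquad \bar{\mathbf h}(Y)=\mathbf h(Y^{-1}).
\]
By \eqref{eq:D1}, $\Kl^\sharp D_{\mathbf h,j}(a)=\delta(g)(a)$, where $g$ is the coefficient of $Y^{j-\nu(a)}$ in $\mathbf hL$. So, by Corollary~\ref{cor:vanish},
\begin{equation}\label{eq:criterion}
\text{all coefficients of $\mathbf hL$ lie in $\cV$}\quad\Longleftrightarrow\quad\Kl D_{\mathbf h,j}=0\ \text{ for all }j .
\end{equation}
By \eqref{eq:D2},
\[
\Kl D_{\mathbf h,j}(c)=\psi\bigl((-1)^n/c_n\bigr)\,\Kl D_{\bar{\mathbf h},\,2\nu(c)-j}(-c).
\]
Hence the conditions \eqref{eq:criterion} hold for $\bar{\mathbf h}$ whenever they hold for $\mathbf h$. If $h\in\cV$, they hold for $\mathbf h=hE(Y)$, because $\mathbf hL=h$ by \eqref{eq:Tamagawa}. Therefore all coefficients of $hE(Y^{-1})L(Y)$ lie in $\cV$.
\end{proof}

Let $\cJ\subset\Hk_{\GLs}$ be the ideal generated by $E_{2n}-1$ and all the $L_k-L_k^\vee$. These generators are killed by $b$. They are also killed by $\Av_{\GLs}$, by Lemma~\ref{lem:GLunfold} and because $\xi$ is trivial on the center of $G_{\GLs}$. So $\cJ\subset\cV$, and since $\cJ$ is an ideal, $\cJ\subset\cA$.

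Modulo $\cJ$ we have $L^\vee(Y)\equiv L(Y)$, and hence $E^\vee(Y)\equiv E(Y)$. The Satake transform of $E(Y)$ is $\prod_i(1-q^{-1/2}\alpha_iY)$, so
\[
q^nY^{2n}E(Y^{-1})=E_{2n}\,E^\vee(qY)\equiv E(qY)\pmod{\cJ}.
\]
By Lemma~\ref{lem:multipliers}, the series $E(qY)L(Y)=1+\sum_{l\ge1}C_lY^l$ therefore has coefficients in $\cA$. Multiply it by $E(Y)$ and compare the coefficients of $Y^i$. With $E'_i=(-q^{-1/2})^iE_i$, this gives
\[
(q^i-1)\,E'_i=\sum_{l=1}^iC_l\,E'_{i-l}\qquad(1\le i\le2n).
\]
By induction every $E_i$ lies in $\cA$. So does $E_{2n}^{-1}\in1+\cJ$. Thus $\cA=\Hk_{\GLs}$, and Theorem~A is proved. \qed

\appendix
\section{Jacquet's inversion formula}\label{app:Jacquet}

We prove Lemma~\ref{lem:Jacquet} by the method of \cite{Jac03}. Put $m=n-1$. Below $x,x',\beta$ are row vectors and $y,y',\gamma$ are column vectors of length $m$, and $e$ is the last standard column vector.

Let $f$ be $\varphi$ or $\varphi^\sharp$. For $A\in G_m$ and $z\in F^\times$ put
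\[
R(A,z;x,y)=\begin{pmatrix}I&0\\x&1\end{pmatrix}\begin{pmatrix}A&0\\0&z\end{pmatrix}\begin{pmatrix}I&y\\0&1\end{pmatrix},\qquad
f[A,z]=\int f\bigl(R(A,z;x,y)\bigr)\,\psi(y_m-x_m)\,dx\,dy .
\]
Integration in stages gives
\begin{equation}\label{eq:stages}
\Kl f(a',z)=\Kl\bigl(f[\,\cdot\,,z]\bigr)(a').
\end{equation}
For $A\in M_m$ define
\begin{align*}
\Theta(A,x,y)&=\int\varphi\begin{pmatrix}A&\gamma\\ \beta&\zeta\end{pmatrix}\psi\Bigl(\frac{xAy-x\gamma-\beta y+\zeta}{t}\Bigr)\,d\gamma\,d\beta\,d\zeta,\\
\varphi_t(A)&=|t|^{-n}\int\Theta(A,x,y)\,\psi(y_m-x_m)\,dx\,dy .
\end{align*}
Up to the factor $\psi(xAy/t)$, the function $\Theta$ is a restriction of a partial Fourier transform of $\varphi$. So it is a Schwartz function of $(A,x,y)$, and $\varphi_t\in\cS(M_m)$.

\smallskip\noindent\emph{Proof of \eqref{eq:J1}.} Taking the Fourier transform in $A$ gives
\[
\widehat{\varphi_t}(B)=|t|^{-n}\int\widehat\varphi\begin{pmatrix}B+yx/t&-y/t\\-x/t&1/t\end{pmatrix}\psi(y_m-x_m)\,dx\,dy .
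\]
For $B=A^{-1}$ the matrix here is $R(A,t;x,y)^{-1}$. Hence $\varphi_t^\sharp(A)=|\det A|\,\varphi^\sharp[A,t]$, and \eqref{eq:J1} follows from \eqref{eq:stages}.

\smallskip\noindent\emph{Proof of \eqref{eq:J2}.} Let $A$ be invertible. The substitution $\gamma=Ay'$, $\beta=x'A$, $\zeta=z+x'Ay'$ gives
\[
\Theta(A,x,y)=|\det A|^2\int\varphi\bigl(R(A,z;x',y')\bigr)\,\psi\Bigl(\frac{(x-x')A(y-y')+z}{t}\Bigr)\,dz\,dx'\,dy' .
\]
Fix $y$, multiply by $\psi(-x_m)$ and integrate over $x$. Fourier inversion in the pair $(x,y')$ imposes $A(y-y')=te$ and contributes the factor $|t|^m|\det A|^{-1}$. The remaining phase is $\psi(-x'_m+z/t)$. Now multiply by $\psi(y_m)$ and integrate over $y=y'+tA^{-1}e$. The result is
\[
\varphi_t(A)=|t|^{-1}|\det A|\;\psi\bigl(t\,(A^{-1})_{mm}\bigr)\int_F\varphi[A,z]\,\psi(z/t)\,dz .
\]
By \eqref{eq:invariants} and \eqref{eq:stages}, this gives \eqref{eq:J2}. \qed

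\end{document}
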